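\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PTime}{\textsc{Ptime}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dih}[1]{\mathsf{D}_{#1}}
\newcommand{\StA}{\mathfrak{A}}
\newcommand{\StB}{\mathfrak{B}}
\newcommand{\Sys}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\code}{code}

\title{A Short Proof of Canonization for Dihedral Color Classes
in Choiceless Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lichter and Schweitzer proved that Choiceless Polynomial Time (CPT)
canonizes graphs with bounded dihedral or cyclic color classes, as well as
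ternary structures with bounded odd dihedral or cyclic color classes.
We give a short and self-contained proof of their theorem.
It also extends the result on odd dihedral colors to every fixed arity.

The proof works with systems of coset constraints.
After each dihedral group is split into an odd part and a $2$-part,
such a system can be solved by a few calls to a solver for abelian groups.
We obtain this solver by writing affine functions as ordered decision diagrams,
which are hereditarily finite sets of linear size.
\end{abstract}

\section{Introduction}

Is there a logic that expresses exactly the polynomial-time properties of finite
structures? This question of Chandra and Harel~\cite{CH82} has a positive
answer for ordered structures, where fixed-point logic captures
\PTime{} by the Immerman--Vardi Theorem~\cite{Imm86,Var82}.
For unordered structures, much attention has gone to
Choiceless Polynomial Time (CPT), due to Blass, Gurevich, and
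Shelah~\cite{BGS99,BGS02}.
A CPT program may build arbitrary hereditarily finite sets within polynomial
resource bounds, but it has no way of selecting an arbitrary element of a set.

The usual way to show that CPT captures \PTime{} on a class is to canonize the
class, that is, to define an ordered copy of each of its members.
Structures with bounded color class size are a natural test for this method.
Their vertices are partitioned into a sequence of classes of size at most a
constant~$q$. They can be canonized in polynomial time~\cite{BL83}, but the
algorithms choose generators of permutation groups.

Abu Zaid, Gr\"adel, Grohe, and Pakusa~\cite{AGGP14} gave a canonization in CPT
for the case that every color class has an abelian automorphism group.
Lichter and Schweitzer~\cite{LS21} were the first to go beyond abelian groups.
Here $\Dih{k}$ denotes the dihedral group of order $2k$, which is called odd if
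$k$ is odd.

\begin{theorem}[{\cite[Theorem~1]{LS21}}]
\label{thm:LS}
For every $q$, CPT canonizes
\begin{enumerate}
\item the $q$-bounded structures of arity at most $3$ whose colors are odd
dihedral or cyclic, and
\item the $q$-bounded graphs whose colors are dihedral or cyclic.
\end{enumerate}
\end{theorem}

Their proof classifies the $2$-injective subdirect products of three dihedral or
cyclic groups and rebuilds the input structure so that only these products occur.
It then extends the hyperterms and cyclic linear equation systems
of~\cite{AGGP14,Pak15} to equation systems whose variables are arranged in a tree.

\subparagraph{Contribution.}
We prove Theorem~\ref{thm:LS} without the classification, the transformations of
structures, hyperterms, or tree-like equation systems.
The argument yields a stronger statement at no extra cost.

\begin{theorem}
\label{thm:main}
Fix $q$ and $r\geq 2$. In each of the following cases, CPT canonizes the
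$q$-bounded structures of arity at most $r$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Every color group is abelian or isomorphic to some $\Dih{k}$ with $4\nmid k$.
\item We have $r=2$, and every color group is abelian or dihedral.
\end{enumerate}
\end{theorem}

In particular, CPT captures \PTime{} on these classes.
We use no result of~\cite{LS21} or~\cite{AGGP14}; the abelian case is proved here
as well. Apart from elementary group theory, we need only the Immerman--Vardi
Theorem and the fact that ordered linear equation systems modulo $m$ can be solved
in polynomial time.

\subparagraph{Our Technique.}
A greedy procedure reduces canonization to deciding whether a system of coset
constraints has a solution. The variables and the groups of this system are
ordered, but the possible values of a variable are not.

Consider the values modulo the commutator subgroups, and call the results
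abelianized values. Two kinds of constraints are easy to handle.
A \emph{loose} constraint depends only on the abelianized values.
In a \emph{tight} constraint, the abelianized value of one variable determines
those of all the others. So a connected set of tight constraints has only boundedly
many abelianized solutions. Whether one of them lifts to a solution is an abelian
problem, because the commutator subgroups are abelian.
The outcome of these tests is a \emph{unary} coset constraint, and what remains is
one more abelian problem. Two short lemmas on groups show that, once the prime $2$
is separated from the odd primes, all constraints are loose or tight.

For abelian systems, linear algebra on ordered data leaves one task: to test
whether a sum of local affine functions is zero. We store a function of $n$
arguments as the map that sends the first argument to the function of the remaining
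ones, and so on recursively. This involves no choice, and for an affine function
it produces only $O(n)$ distinct sets.

\subparagraph{Related Work.}
The closest work is~\cite{LS21} (see also~\cite{Lic23}), and we know of no other
proof of Theorem~\ref{thm:LS}.
From it we take the idea of linking color classes that can only be reflected
together, and of making them abelian by fixing a single orientation.
Our tight components are a variant of its reflection components.
The difference is that the rest of the system sees a tight component through a
single variable, which is why no new kind of equation system is needed.

The greedy canonization follows~\cite{BL83,AGGP14}, and
Theorem~\ref{thm:abelian} is in substance the result of~\cite{AGGP14} on cyclic
equation systems. Storing a long sum in a deeply nested set with few symmetric
images goes back to Dawar, Richerby, and Rossman~\cite{DRR08}, who used this to
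define the query of Cai, F\"urer, and Immerman~\cite{CFI92} over ordered base graphs.
The sets we use are ordered decision diagrams, added by Bryant's
algorithm~\cite{Bry86}. Atserias, Kolaitis, and Vardi~\cite{AKV04} used such
diagrams to simulate Gaussian elimination in a proof system.

Coset constraints were studied by Feder and Vardi~\cite{FV98}; for their connection
to isomorphism with bounded color classes see~\cite{BG17,LP24}.
Arc consistency~\cite{Mac77} and the device of tentatively fixing one
variable~\cite{DB97} are standard in constraint satisfaction.
Zhuk~\cite{Zhu25} analyzes this device in combination with linear relaxations and
finds that the combination first fails on a template derived from $\Dih{4}$.
Finally, a recent preprint~\cite{OAI26} shows that CPT does not capture \PTime{} on
the class of all finite structures. We do not use that result.

\subparagraph{Structure of this Paper.}
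Section~\ref{sec:prelim} fixes notation and defines coset systems.
Section~\ref{sec:groups} contains the two lemmas on groups, from which
Section~\ref{sec:normal} derives a normal form.
Section~\ref{sec:abelian} solves abelian systems.
Section~\ref{sec:canon} solves systems in normal form and gives the canonization.

\section{Preliminaries}
\label{sec:prelim}

We put $[n]=\{1,\dots,n\}$. For a family of sets or groups $X_i$ and an index set
$I$, we write $X_I=\prod_{i\in I}X_i$. The numbers $q$ and $r\geq2$ are fixed
throughout, and $c:=q!$.

\subparagraph{Groups}
All groups are finite, and $G'$ is the commutator subgroup of $G$.
Thus $G_I'=\prod_{i\in I}G_i'$.
A subgroup $H\leq G_I$ is \emph{subdirect} if it projects onto every factor.
Goursat's Lemma states that for every subdirect $H\leq G_1\times G_2$ there are a
group $Q$ and surjective homomorphisms $\varphi_i\colon G_i\to Q$ with
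$H=\{(g_1,g_2)\mid\varphi_1(g_1)=\varphi_2(g_2)\}$.

Fix one of the two cases of Theorem~\ref{thm:main}, and call a group
\emph{admissible} if it is allowed as a color group in that case.
A subgroup of $\Dih{k}$ is cyclic or isomorphic to some $\Dih{d}$ with $d\mid k$.
Hence subgroups of admissible groups are admissible.

\subparagraph{Bounded Relational Structures}
A structure $\StA$ is finite, has a fixed relational signature, and has a total
preorder among its relations. The classes $C_1\prec\dots\prec C_n$ of the preorder
are the \emph{color classes}, and $\StA$ is \emph{$q$-bounded} if all $|C_i|\leq q$.
We write $\StA[I]$ for the substructure induced by $\bigcup_{i\in I}C_i$.
The \emph{color groups} are the groups $\Aut(\StA[\{i\}])$.
As in~\cite{LS21}, relations that lie inside one color class do not count toward
the arity. All we use about a structure of \emph{arity at most $r$} is that each
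tuple of each relation meets at most $r$ color classes. Graphs have arity at
most~$2$. To \emph{canonize} $\StA$ is to define a copy of $\StA$ on an initial
segment of the numbers that depends only on the isomorphism type of $\StA$.

\subparagraph{Choiceless Polynomial Time}
CPT always includes counting; see~\cite{BGS99,BGS02} for a formal definition.
As is customary, we describe programs informally.
A program computes with hereditarily finite sets whose atoms are the vertices of
the input. It can form pairs and unions, test equality, iterate, and process all
elements of a set in parallel. The number of steps and the number of sets in the
transitive closures of the constructed objects must be polynomial.
A set that occurs many times is counted once.
Programs commute with isomorphisms.

We call numbers, and lists and tables of numbers, \emph{numerical data}.
Such data is ordered, so by the Immerman--Vardi Theorem CPT can run any
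polynomial-time algorithm on it.

\subparagraph{Coset Systems}
A \emph{$G$-torsor} is a nonempty set $X$ with a regular left action of $G$:
for all $x,y\in X$ there is exactly one $g\in G$ with $gx=y$.
A \emph{coset} in $X$ is an orbit $R=Hx$ of a subgroup $H\leq G$.
The subgroup is determined by $R$, namely $H=\{g\mid gR=R\}$, and we call it the
\emph{group of $R$}. An intersection of cosets is empty or a coset.
If $N$ is normal in $G$, then the set $X/N$ of $N$-orbits is a $G/N$-torsor.
Quotient maps $X\to X/N$ and projections of products of torsors send a coset with
group $H$ to a coset whose group is the image of $H$.

\begin{definition}[Coset System]
A \emph{coset system} consists of variables $1,\dots,n$, a group $G_i$ with
$|G_i|\leq c$ and a $G_i$-torsor $X_i$ for each variable, and a list of
\emph{constraints}. A constraint is a coset $R\subseteq X_I$ together with its
\emph{scope} $I\subseteq[n]$, where $1\leq|I|\leq r$.
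We call $X_i$ the \emph{domain} of $i$.
A \emph{solution} is a tuple $x\in X_{[n]}$ with $x|_I\in R$ for all constraints.
\end{definition}

In CPT the groups are given by multiplication tables, as numerical data.
The elements of the domains are arbitrary hereditarily finite sets, and the actions
and constraints are given as sets of tuples.
So variables, constraints, and group elements are ordered, while the domains need
not be. Domains and constraints have bounded size. Therefore CPT can form their
quotients, images, and intersections, and can compute the group of a constraint,
by exhaustive search. Whenever a construction below produces an empty constraint,
it stops and reports that the system has no solution.

\section{Subdirect Products of Dihedral Groups}
\label{sec:groups}

We are interested in subgroups of products that have one of two properties.

\begin{definition}[Loose and Tight]
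A subgroup $H\leq G_I$ is \emph{loose} if $G_I'\leq H$.
It is \emph{tight} if for all $h\in H$ and $i,j\in I$ we have $h_i\in G_i'$ if and
only if $h_j\in G_j'$.
\end{definition}

If all factors are abelian, then every subgroup is loose.

Let $G$ be abelian or dihedral. If $G$ is non-abelian, let $\Rot(G)$ be its group
of rotations, the unique cyclic subgroup of index $2$.
If $G$ is abelian, let $\Rot(G)=G$.
Define the homomorphism $\sgn\colon G\to\{1,-1\}$ by $\sgn(g)=1$ if and only if
$g\in\Rot(G)$. Then $G'\leq\Rot(G)$ and
\begin{equation}
\label{eq:conj}
gag^{-1}=a^{\sgn(g)}\qquad\text{for all $g\in G$ and $a\in\Rot(G)$.}
\end{equation}
Write the abelian group $\Rot(G)$ as $O\times T$, where $|O|$ is odd and $|T|$ is a
power of $2$. Both factors are normal in $G$ by~\eqref{eq:conj}.
For a group $G_i$ we denote them by $O_i$ and $T_i$.
If $G\cong\Dih{k}$ is non-abelian, then $G/O\cong\Dih{|T|}$ and
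$G/T\cong\Dih{|O|}$. We will use the following consequences.
\begin{itemize}
\item $G/O$ is an abelian or dihedral $2$-group. It is abelian unless
$G\cong\Dih{k}$ with $4\mid k$.
\item If $G$ is non-abelian, then $(G/T)'=\Rot(G)/T$, because $|O|$ is odd.
\end{itemize}

\subsection{The Odd Part}

\begin{definition}[Block]
Let $H\leq G_I$ be a subdirect product of abelian or dihedral groups.
Call $i,j\in I$ equivalent if $\sgn(h_i)=\sgn(h_j)$ for all $h\in H$.
The equivalence classes are the \emph{blocks} of $H$.
\end{definition}

The next lemma shows that the odd parts of different blocks do not interact.
Its part~b) is the familiar decomposition into eigenspaces under a coprime action.

\begin{lemma}
\label{lem:odd}
Let $H\leq G_I$ be a subdirect product of abelian or dihedral groups, and let $B$
be a block of $H$.
\begin{enumerate}[label=\textup{\alph*)}]
\item The image of $H$ in $\prod_{i\in B}G_i/T_i$ is loose or tight.
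\item Let $o\in O_I$, and suppose that some $h\in H$ satisfies $h_i\in T_io_i$ for
all $i\in B$. Then $H$ contains the tuple that equals $o$ on $B$ and $1$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $H$ is subdirect, $G_i$ is abelian if and only if $\sgn(h_i)=1$ for all
$h\in H$. So the groups $G_i$ with $i\in B$ are all abelian or all non-abelian.
In the first case the image is loose. In the second case
$h_iT_i\in(G_i/T_i)'$ holds if and only if $\sgn(h_i)=1$.
This condition is the same for all $i\in B$, so the image is tight.

b) Start with $a:=h^2\in H$, which satisfies $a_i\in\Rot(G_i)$ for all $i$.
Treat each $j\in I\setminus B$ in turn. By the definition of a block, some $g\in H$
has a sign $\varepsilon$ on $B$ and the sign $-\varepsilon$ at $j$.
Replace $a$ by $a\cdot ga^{\varepsilon}g^{-1}\in H$.
By~\eqref{eq:conj}, this replaces each entry $a_i$ by
$a_i^{1+\varepsilon\sgn(g_i)}$. So the entries in $B$ are squared, the entry at $j$
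becomes $1$, and trivial entries stay trivial.

In the end $a$ is trivial outside $B$, and $a_i=h_i^{2^s}$ for all $i\in B$, with a
common $s$. Let $e$ be a multiple of $|T_B|$ with $2^se\equiv1\pmod{|O_B|}$.
For $i\in B$ we have $h_i\in T_io_i\subseteq T_i\times O_i$, and hence $a_i^e=o_i$.
Thus $a^e$ is the required tuple.
\end{proof}

\subsection{The $2$-Part}

The following lemma is the only place where case~(B) needs the arity to be $2$.

\begin{lemma}
\label{lem:two}
Let $P_1$ and $P_2$ be $2$-groups, each abelian or dihedral.
Then every subdirect $H\leq P_1\times P_2$ is loose or tight.
\end{lemma}

\begin{proof}
Let $\varphi_i\colon P_i\to Q$ be given by Goursat's Lemma, and let $N_i$ be the
kernel of $\varphi_i$. If $Q$ is abelian, then
$P_1'\times P_2'\leq N_1\times N_2\leq H$, so $H$ is loose.

Otherwise, for both $i$, the group $P_i$ is non-abelian and $P_i'\not\leq N_i$.
Let $\rho$ generate $\Rot(P_i)$, so that $P_i'=\langle\rho^2\rangle$.
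Then $N_i$ contains no odd power of $\rho$, since such a power generates
$\langle\rho\rangle$. It contains no reflection $\alpha$ either, since it would
then contain $\rho\alpha\rho^{-1}\alpha^{-1}=\rho^2$.
Hence $N_i\leq P_i'$ and $\varphi_i^{-1}(Q')=P_i'N_i=P_i'$.
So for $h\in H$, each of the conditions $h_1\in P_1'$ and $h_2\in P_2'$ says that
the element $\varphi_1(h_1)=\varphi_2(h_2)$ lies in $Q'$. Thus $H$ is tight.
\end{proof}

\section{A Normal Form for Coset Systems}
\label{sec:normal}

We call a constraint subdirect, loose, or tight if its group is.
Since the actions are regular, a constraint is subdirect exactly if it projects
onto the domain of each variable in its scope.
This can be enforced by the usual arc consistency procedure.

\begin{lemma}
\label{lem:ac}
Given a coset system, CPT either finds that it has no solution or computes a coset
system with the same solutions in which all constraints are subdirect.
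The new groups are subgroups of the old ones, and the new domains and constraints
are subsets of the old ones.
\end{lemma}

\begin{proof}
As long as there is one, take the first constraint $R$ and the first variable $i$
in its scope such that $R$ does not project onto $X_i$.
Replace $X_i$ by the projection of $R$, which is a coset, and replace $G_i$ by the
group of that coset. Intersect every constraint with the product of the new
domains of its scope. Each intersection is empty or a coset, and the solutions do
not change. Every round shrinks a domain, so there are at most $cn$ rounds.
\end{proof}

\begin{definition}[Normal Form]
A coset system is in \emph{normal form} if every $G_i'$ is abelian and every
constraint is loose or tight.
\end{definition}

\begin{theorem}
\label{thm:normal}
Given a coset system $\Sys$ with admissible groups, CPT either finds that $\Sys$
has no solution or computes a system in normal form that is solvable if and only if
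$\Sys$ is.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ac} we may assume that all constraints are subdirect; the groups
remain admissible. Replace each variable $i$ by two variables, with domains
$Y_i=X_i/O_i$ and $Z_i=X_i/T_i$ and groups $G_i/O_i$ and $G_i/T_i$.
These groups have abelian commutator subgroups.
The new system has the following constraints:
\begin{enumerate}[label=(\roman*)]
\item for each $i$, the image of $X_i$ in $Y_i\times Z_i$;
\item for each constraint $R\subseteq X_I$ of $\Sys$, the image of $R$ in $Y_I$;
\item for each constraint $R$ of $\Sys$ and each block $B$ of its group, the image
of $R$ in $Z_B$.
\end{enumerate}
We list the blocks by their least elements, so the new constraints again form a
CPT-definable list.

We check that they are loose or tight.
The group of a constraint~(i) is the image of $G_i$ in $G_i/O_i\times G_i/T_i$.
It contains the image of $O_iT_i$, which is
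$(O_iT_i/O_i)\times(O_iT_i/T_i)$. Since $G_i'\leq O_iT_i$, the constraint is loose.
In case~(A) all groups $G_i/O_i$ are abelian, so the constraints~(ii) are loose.
In case~(B) they are unary, and hence tight, or they are covered by
Lemma~\ref{lem:two}. The constraints~(iii) are covered by Lemma~\ref{lem:odd}\,a).

The image of a solution of $\Sys$ solves the new system.
Conversely, by~(i) a solution of the new system is the image of some
$x\in X_{[n]}$. Let $R\subseteq X_I$ be a constraint of $\Sys$ with group $H$.
By~(ii) we have $x|_I=oy$ for some $y\in R$ and $o\in O_I$.
Let $B$ be a block of $H$. By~(iii) there is an $h\in H$ with
$o_iy_i=x_i\in T_ih_iy_i$ for all $i\in B$.
As the actions are regular, this means $h_i\in T_io_i$.
By Lemma~\ref{lem:odd}\,b), $H$ contains the tuple that equals $o$ on $B$ and $1$
elsewhere. The product of these tuples over all blocks is $o$.
Hence $o\in H$ and $x|_I\in Hy=R$.
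\end{proof}

\section{Abelian Coset Systems in CPT}
\label{sec:abelian}

In this section all groups $G_i$ are abelian. Put $m:=c!$, so that the exponent of
every $G_I$ divides $m$. A function $f\colon X_I\to\ZZ_m$ is \emph{affine} if there
is a homomorphism $\chi\colon G_I\to\ZZ_m$, its \emph{linear part}, with
$f(gx)=\chi(g)+f(x)$ for all $g$ and $x$. Linear combinations of affine functions
are affine. A \emph{local} affine function is one with $|I|\leq r$ that is given by
its table of values. We also regard it as an affine function on $X_{[n]}$.

\subsection{Decision Diagrams}

\begin{definition}[Code]
Let $0\leq\ell\leq n$ and $\varphi\colon X_{\ell+1}\times\dots\times X_n\to\ZZ_m$.
If $\ell=n$, then $\varphi$ has a single value, and $\code(\varphi)$ is this number.
Otherwise
\[
\code(\varphi):=\{(a,\code(\varphi_a))\mid a\in X_{\ell+1}\},
\]
where $\varphi_a$ arises from $\varphi$ by fixing the first argument to $a$.
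\end{definition}

Two functions on the same product are equal if and only if their codes are equal.

\begin{lemma}
\label{lem:sum}
Given a list of local affine functions, CPT decides whether their sum is the zero
function on $X_{[n]}$.
\end{lemma}

\begin{proof}
Let $f$ be affine on $X_{[n]}$, and let $F_\ell$ be the set of functions obtained
from $f$ by fixing the first $\ell$ arguments.
Any two choices of these arguments differ by an element of $G_{[\ell]}$, so any two
members of $F_\ell$ differ by a constant. Hence $|F_\ell|\leq m$.
It follows that the transitive closure of $\code(f)$ contains only $O(n)$ sets
beyond the transitive closures of the domains.
The codes of the members of $F_0,F_1,\dots,F_n$ can be read off $\code(f)$ level by
level.

Given $\code(f)$ and a local affine function $p$ on $X_I$, we compute $\code(f+p)$
as follows. For $b\in X_{I\cap[\ell]}$ let $p^b$ be the function on
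$X_{\ell+1}\times\dots\times X_n$ obtained from $p$ by fixing the variables in
$I\cap[\ell]$ to $b$. For $\ell=n,n-1,\dots,0$ we tabulate
\[
t_\ell(\varphi,b):=\code(\varphi+p^b)
\qquad(\varphi\in F_\ell,\ b\in X_{I\cap[\ell]}),
\]
where $\varphi$ is represented by its code.
For $\ell=n$ this is an addition in $\ZZ_m$. For $\ell<n$ we have
\[
t_\ell(\varphi,b)=\{(a,t_{\ell+1}(\varphi_a,b_a))\mid a\in X_{\ell+1}\},
\]
where $b_a$ is $b$ extended by $a$ if $\ell+1\in I$, and $b_a=b$ otherwise.
Here $\code(\varphi_a)$ is the unique set paired with $a$ in $\code(\varphi)$.
Each table has at most $mc^r$ entries, and each entry is a set of at most $c$ pairs
formed from entries of the previous table.
So this is a CPT computation that creates $O(n)$ sets.
The only entry of $t_0$ is $\code(f+p)$.

Now build the code of the zero function, working from the last variable to the
first, and add the given functions one at a time.
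All partial sums are affine, so the bounds above hold at every step.
Finally compare the result with the code of the zero function.
\end{proof}

\subsection{Solving Abelian Systems}

\begin{theorem}
\label{thm:abelian}
CPT decides the solvability of coset systems with abelian groups.
\end{theorem}

\begin{proof}
A finite abelian group whose exponent divides $m$ is a product of cyclic groups
that embed into $\ZZ_m$. So
\begin{itemize}
\item[$(*)$] each nontrivial element of such a group has a nonzero image under some
homomorphism to $\ZZ_m$.
\end{itemize}

Let $R\subseteq X_I$ be a constraint with group $H$.
For each homomorphism $\chi\colon G_I\to\ZZ_m$ that vanishes on $H$, define a local
affine function by $p(gy):=\chi(g)$, where $g\in G_I$ and $y\in R$.
It does not depend on $y$, so CPT can define its table without a choice.
By $(*)$ applied to $G_I/H$, the common zeros of these functions are exactly the
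elements of $R$. The constraints are ordered and the homomorphisms are numerical
data. We thus obtain a list $p_1,\dots,p_s$ of local affine functions, with linear
parts $\chi_1,\dots,\chi_s$, whose common zeros in $X_{[n]}$ are the solutions.

The image of $(p_1,\dots,p_s)\colon X_{[n]}\to\ZZ_m^s$ has the form $v+L$, where the
subgroup $L$ is the image of $(\chi_1,\dots,\chi_s)$.
The system is solvable if and only if $v\in L$. Let
\[
\Lambda:=\Bigl\{\lambda\in\ZZ_m^s\Bigm|\sum\nolimits_j\lambda_j\chi_j=0\Bigr\}
=\{\lambda\in\ZZ_m^s\mid\lambda\cdot L=0\}.
\]
By $(*)$ applied to $\ZZ_m^s/L$, we have $v\in L$ if and only if $\lambda\cdot v=0$
for all $\lambda\in\Lambda$, or equivalently for all $\lambda$ in a generating set
of $\Lambda$.

The group $\Lambda$ is the solution set of a homogeneous linear system over
$\ZZ_m$, with one equation for each element of each $G_i$.
This system is numerical data. A list of generators of its solution set can be
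computed in polynomial time, for example from the Smith normal form and its
transformation matrices~\cite{KB79}, and hence in CPT.
For each generator $\lambda$, the function $\sum_j\lambda_jp_j$ is constant with
value $\lambda\cdot v$. Lemma~\ref{lem:sum} decides whether it is zero.
\end{proof}

\section{Canonization of Structures with Dihedral Color Classes}
\label{sec:canon}

\subsection{Tight Components}

Let $\Sys$ be a coset system in normal form.
Put $\bar X_i:=X_i/G_i'$, a torsor under the abelian group $G_i/G_i'$.
We write $\bar x$ and $\bar R$ for the images of tuples and constraints under the
quotient maps. For $g\in G_i$ and $a\in X_i$, the elements $a$ and $ga$ have the
same image if and only if $g\in G_i'$.
So the definitions of loose and tight give the following for a constraint
$R\subseteq X_I$.
\begin{itemize}
\item[(L)] If $R$ is loose, $x\in X_I$, and $\bar x\in\bar R$, then $x\in R$.
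\item[(T)] If $R$ is tight, then two tuples of $\bar R$ that agree in one
coordinate are equal.
\end{itemize}

\begin{definition}[Tight Component]
Call two variables adjacent if they occur together in the scope of a tight
constraint. The connected components of this graph are the \emph{tight components}.
For a tight component $K$ with least variable $i_K$, let $\Sys_K$ be the system
formed by the variables in $K$ and the tight constraints on them, and let
\[
U_K:=\{\bar x_{i_K}\mid x\text{ is a solution of }\Sys_K\}\subseteq\bar X_{i_K}.
\]
\end{definition}

The solution set of $\Sys_K$ is an intersection of cosets in $X_K$.
Hence $U_K$ is empty or a coset.

\begin{lemma}
\label{lem:component}
The sets $U_K$ are CPT-definable.
\end{lemma}

\begin{proof}
We test all $u\in\bar X_{i_K}$ in parallel.
The orbit $u$ is a coset in $X_{i_K}$, and $u\in U_K$ if and only if $\Sys_K$ is
solvable together with the unary constraint $u$.
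Apply Lemma~\ref{lem:ac} to this system. If it reports that there is no solution,
then $u\notin U_K$.

Otherwise we claim that each new domain $X_j^*$ lies in a single $G_j'$-orbit.
For $j=i_K$ this holds because $X_j^*\subseteq u$.
Suppose it holds for $i$, and let $i$ and $j$ lie in the scope of a tight
constraint $R$. Since the new constraints are subdirect, every element of $X_j^*$
extends to a tuple of $R$ whose entry at $i$ lies in $X_i^*$.
By~(T), all these tuples have the same image in $\bar R$.
So the claim holds for $j$, and by connectedness for all of $K$.

The new group of each variable $j$ is therefore a subgroup of $G_j'$, which is
abelian. Theorem~\ref{thm:abelian} decides whether the system is solvable.
\end{proof}

\begin{theorem}
\label{thm:solve}
CPT decides the solvability of coset systems in normal form, and hence of coset
systems with admissible groups.
\end{theorem}

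\begin{proof}
Let $\Sys$ be in normal form. Compute the sets $U_K$, and reject if one of them is
empty. Let $\bar\Sys$ be the system with domains $\bar X_i$ that has the constraint
$\bar R$ for every constraint $R$ of $\Sys$, and the unary constraint $U_K$ on
$i_K$ for every tight component $K$. Its groups are abelian.
By Theorem~\ref{thm:abelian}, it suffices to show that $\Sys$ is solvable if and
only if $\bar\Sys$ is.

If $x$ solves $\Sys$, then $\bar x$ solves $\bar\Sys$.
Conversely, let $u$ solve $\bar\Sys$. For every $K$ we have $u_{i_K}\in U_K$, so
$\Sys_K$ has a solution whose image agrees with $u$ at $i_K$.
The components partition the variables, so these solutions combine to a tuple $x$
that satisfies all tight constraints.
For each tight constraint $R$ with scope $I$, both $\bar x|_I$ and $u|_I$ lie in
$\bar R$. By~(T), agreement of $\bar x$ and $u$ spreads from $i_K$ to all of $K$.
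Hence $\bar x=u$. By~(L), $x$ satisfies the loose constraints as well.

The statement on admissible groups now follows from Theorem~\ref{thm:normal}.
\end{proof}

\subsection{Canonization Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\StA$ have color classes $C_1\prec\dots\prec C_n$.
Split $[\,|\StA|\,]$ into consecutive intervals $M_1,\dots,M_n$ with $|M_i|=|C_i|$.
Structures on a set of numbers are numerical data, and we compare them
lexicographically.

Among the images of $\StA[\{i\}]$ under the bijections $C_i\to M_i$, let $\StB_i$
be the least. Let $X_i$ be the set of isomorphisms from $\StA[\{i\}]$ to $\StB_i$,
and let $G_i:=\Aut(\StB_i)$. Then $G_i$ is admissible, has order at most $c$, and
acts regularly on $X_i$ by composition. It consists of permutations of numbers, so
it is numerical data. All of this is CPT-definable because $|C_i|\leq q$.

A tuple $x\in X_I$ maps $\StA[I]$ to a structure $x(\StA[I])$ on
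$\bigcup_{i\in I}M_i$. For each structure $\StB$ that arises in this way, the set
\[
R_{I,\StB}:=\{x\in X_I\mid x(\StA[I])=\StB\}
\]
is a coset with group $\{g\in G_I\mid g(\StB)=\StB\}$.
These cosets partition $X_I$.

Start with the coset system that has the domains $X_i$ and no constraints.
Go through the nonempty sets $I\subseteq[n]$ with $|I|\leq r$ in lexicographic
order. For each $I$, use Theorem~\ref{thm:solve} to find the least $\StB$ such that
the current system remains solvable when $R_{I,\StB}$ is added.
Such a $\StB$ exists because the current system is solvable and the cosets
partition $X_I$. Call it $\StB_I$ and add the constraint.
At the end, output the union of all $\StB_I$.
There are at most $n^r$ rounds with at most $c^r$ tests each, so this is a CPT
program.

The final system has a solution $x$, which the program does not need to find.
It is a bijection from the vertices of $\StA$ to $[\,|\StA|\,]$ that maps every
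$\StA[I]$ to $\StB_I$. Each tuple of each relation of $\StA$ lies in one of these
substructures, so $x$ is an isomorphism from $\StA$ to the output.
Since the program commutes with isomorphisms and its output contains no atoms,
isomorphic inputs have the same output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
Cyclic groups are abelian, and an odd $k$ is not divisible by $4$.
So the first statement is contained in case~(A) of Theorem~\ref{thm:main} with
$r=3$, and the second is contained in case~(B).
\end{proof}

\section{Conclusion}

We reduced canonization for dihedral colors to abelian coset systems and solved
these with decision diagrams. For odd dihedral colors the arity turned out to be
irrelevant.

Theorem~\ref{thm:main} leaves out groups $\Dih{k}$ with $4\mid k$ in arity at
least $3$. The only step that fails there is Lemma~\ref{lem:two}.
The double CFI group of~\cite{LS21} is a subdirect product of three copies of
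$\Dih{4}$ that is neither loose nor tight.
Lichter and Schweitzer exclude this group too, although their intermediate result
on double-CFI-free structures covers some ternary structures beyond
Theorem~\ref{thm:LS} that we do not treat.
Whether CPT canonizes all bounded structures with dihedral colors is, to our
knowledge, still open. Coset systems over $\Dih{4}$ are the first case to settle.

\end{document}
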